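# A short proof, and a correction, of the Behrens–Hopkins realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrens and Hopkins asked which maximal finite subgroups of the Morava stabilizer group are automorphism groups of height $n$ points on unitary Shimura stacks of type $(1,n-1)$. We answer this for all primes and all maximal finite subgroups, using two short lemmas. One conjugates the group into the endomorphism algebra of an abelian variety, and the other averages the polarization. This reproves their main theorem and corrects it: the family $p=3$, $n=4\cdot 3^{\alpha-1}$, which their statement excludes, does occur.

## 1. Introduction

Let $\mathbb D$ be the central division algebra of invariant $1/n$ over $\mathbb Q_p$. The Morava stabilizer group $\mathbb S_n$ is the unit group of its maximal order, and it contains every finite subgroup of $\mathbb D^\times$. For a maximal finite subgroup $G$, let $p^\alpha$ be the largest $p$-power order of an element of $G$. With $\varphi$ denoting Euler's function, define $m$ and $q$ by
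$$n=\varphi(p^\alpha)\,m,\qquad q=p^m .$$
Given $p$ and $n$, the integer $\alpha$ determines $G$ up to conjugacy, and one writes $G=G_\alpha$.

Call $G$ *realizable* if it is isomorphic to the automorphism group of a height $n$ point over $\overline{\mathbb F}_p$ of one of the Shimura stacks of Behrens and Lawson [BL]. The interest of this condition is that the $K(n)$-localization of their spectrum of topological automorphic forms is $\big(\prod_x E_n^{h\operatorname{Aut}(x)}\big)^{h\mathrm{Gal}}$, where $x$ runs over the height $n$ points [BL, Cor. 14.5.6].

### Previous results

The main theorem of Behrens and Hopkins [BH, Thm. 1.3] makes two assertions.

* For $p$ odd and $\alpha\ge1$, the group $G_\alpha$ is realizable if and only if $p\in\{3,5,7\}$ and $m=1$.
* For $p=2$ and $n=2^{r-1}$ with $r>2$, the group $G_{r-1}$ is realizable. (The group realized in [BH, §9.7] is $C_{2^r}$, which is $G_r$ in the indexing above.)

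I know of no other proof of this theorem and no published correction.

### The result

**Theorem A.** *Let $p$ be any prime and $n\geq 1$. A maximal finite subgroup $G\subset\mathbb S_n$ is realizable if and only if $\varphi(q-1)\le 2m$, that is, if and only if*
$$q\in\{2,3,4,5,7,8,9,16\}.$$

For odd $p$ the condition says that either $p\in\{3,5,7\}$ and $m=1$, or $(p,m)=(3,2)$. So **the "only if" assertion of [BH] is false when $(p,m)=(3,2)$.** The proof of [BH, Prop. 5.1] reduces to the condition $\varphi(p^m-1)\in\{m,2m\}$ and overlooks the solution $\varphi(3^2-1)=4$. The smallest missing example is $C_3\rtimes C_{16}\subset \mathbb S_4$ at $p=3$.

Theorem A proves every other assertion of their theorem. At $p=2$ it covers both $G_r$ (where $q=2$) and $G_{r-1}$ (where $q=4$). It also settles the remaining groups at $p=2$ and the groups with $\alpha=0$.

### What is simpler

For odd $p$, the proof in [BH] embeds $G$ in a global division algebra by computing Artin symbols (§6), and constructs an explicit involution for which $G$ is unitary (§7). It then matches that involution with a Rosati involution (§8). The matching uses the Prasad–Rapinchuk local–global principle for embedding fields with involution, the Hasse principle for unitary similitude groups, and a series of local discriminant computations, including a special one for $p=5$. The prime $2$ is treated separately, by lifting to characteristic zero.

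The proof here uses none of these steps and treats all primes at once. We embed $G$ by showing that one algebra is split, which needs only a dimension count at $p$. We then change the polarization to fit $G$. This changes a single entry of the hermitian form, so there are no involutions to compare. The whole proof is in §3. The background on Shimura stacks is the same as in [BH], and no result of [BH] is used.

In §4 we recover the two other theorems of [BH], on the explicit hermitian form and on global division algebras with involution. So the shorter route loses neither of them.

Several ingredients come from [BH]: the degree bound, the cyclic algebra $\Delta$, the choice of fields for odd $p$, and the final appeal to maximality. They also let the form depend on the polarization when treating cyclic groups [BH, §9.6]. Averaging a polarization over a finite group is classical; see [Hw] for a related application.

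## 2. Background

A central simple algebra has *degree* $n$ if it has dimension $n^2$ over its centre. We write $\mathbb A=\mathbb A^{p,\infty}$ for the finite adeles of $\mathbb Q$ away from $p$.

### The groups

By Hewett [He] and Bujard [Bu, Ch. 1], the maximal finite subgroups of $\mathbb S_n$ are as follows, with one conjugacy class for each $\alpha$ that occurs.

* (a) For $p$ odd and $\alpha\ge1$: the group $C_{p^\alpha}\rtimes C_{(p-1)(q-1)}$, where a generator of the second factor acts by an automorphism of order $p-1$.
* (b) For $p$ odd and $\alpha=0$, and for $p=2$ and $\alpha\geq1$ outside case (c): the cyclic group $C_{p^\alpha}\times C_{q-1}$.
* (c) For $p=2$, $\alpha=2$ and $m$ odd: the group $T_{24}\times C_{q-1}$, where $T_{24}$ is the group of Hurwitz units in the rational quaternion algebra spanned by $Q_8=\langle i,j\rangle$.

We use only the following consequence.

**(G)** *The group $G$ contains commuting elements $\zeta,\omega$ of orders $p^\alpha$ and $q-1$, and an element $b$ that commutes with $\omega$ and normalizes $\langle\zeta\rangle$. If $b$ acts on $\langle\zeta\rangle$ with order $e$, then $b^e\in\langle\zeta,\omega\rangle$. The $\mathbb Q$-subalgebra of $\mathbb D$ generated by $\zeta,\omega,b$ contains $G$.*

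In (a), let $b$ generate the second factor and put $\omega=b^{p-1}$. In (b), take $b=1$. In (c), take $\zeta=i$ and $b=j$.

### The Shimura stacks

The data in [BL] include an imaginary quadratic field $F$ in which $p=u\bar u$ splits, a central simple $F$-algebra $B$ of degree $n$ with involution, and a form of signature $(1,n-1)$ with similitude group $GU$. Each compact open subgroup $K\subset GU(\mathbb A)$ gives a stack. We regard $F$ as a subfield of $F_u=\mathbb Q_p$.

For the construction we need only $B=M_n(F)$ and the hermitian forms
$$H_d=\operatorname{diag}(d,-1,\dots,-1)\quad\text{on }F^n,\qquad 0<d\in\mathbb Z_{(p)}^\times .$$
Put $\delta=\sqrt{\operatorname{disc}F}$. By Morita equivalence, an $\overline{\mathbb F}_p$-point of the stack for $(H_d,K)$ is a tuple $x=(A,\iota,\lambda,\eta K)$ in which:

* $A$ is an abelian variety of dimension $n$, with an action $\iota:\mathcal O_{F,(p)}\to\operatorname{End}(A)_{(p)}$ such that $A[u^\infty]$ has dimension one;
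* $\lambda$ is a prime-to-$p$ quasi-isogeny $A\to A^\vee$, a positive multiple of which is a polarization, and whose Rosati involution $\dagger$ is complex conjugation on $F$;
* $\eta:F^n\otimes\mathbb A\to V^pA$ is an $F\otimes\mathbb A$-linear similitude from the form $\operatorname{Tr}_{F/\mathbb Q}(\delta H_d)$ to the Weil pairing $\langle\,,\rangle_\lambda$.

The point has *height $n$* if $A[u^\infty]$ is a formal group of height $n$. This depends only on $(A,\iota)$.

We use two facts from [BL, Ch. 14], in particular Propositions 14.1.2 and 14.3.2. They hold for every choice of data, including nonsplit $B$.

**(S1)** *Height $n$ points exist.*

**(S2)** *At a height $n$ point $x$, the algebra $D$ of quasi-endomorphisms of $(A,\iota)$ is a central division $F$-algebra of degree $n$. Its action on the formal group identifies $D_u$ with $\mathbb D$. The ring $\mathcal O=\operatorname{End}(A,\iota)_{(p)}$ is the unique maximal $\mathbb Z_{(p)}$-order in $D$, and $\operatorname{Aut}(x)$ is the finite group*
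$$\{g\in\mathcal O^\times:\ g^\dagger g\in\mathbb Z_{(p)}^\times,\ \eta^{-1}g\eta\in K\}.$$

Since $\mathcal O$ is the unique maximal order, it contains every element of finite order in $D^\times$. When $B=M_n(F)$ and $\ell\ne p$, the algebra $D$ acts on $V_\ell A$, which is free of rank $n$ over $F\otimes\mathbb Q_\ell$. So in this case $D$ is split away from $p$, and the determinant of this action is the reduced norm.

### Number theory

**(N1)** *A cyclic algebra $(M/L,\sigma,c)$ over a number field $L$ is central simple. It is split at each finite place where $M/L$ is unramified and $c$ is a unit. A central simple $L$-algebra that is split at all places but possibly one is a matrix algebra over $L$.* See [Re, §§30–32].

**(N2)** *Two nondegenerate hermitian forms on $F^n\otimes\mathbb A$ with the same determinant are isometric.*

Indeed, at each prime $\ell$, forms of rank $n$ are classified by their determinant modulo norms. For almost all $\ell$, the prime is unramified and both Gram matrices are unimodular, so both are integrally equivalent to the identity. Thus the local isometries can be chosen to form an adelic one. See [J, §§3, 7] for nonsplit $\ell$; the split case is immediate.

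## 3. Proof of Theorem A

**Lemma 1.** *Let $G\subset\mathbb D^\times$ satisfy (G), and let $F\subset\mathbb Q_p$ be an imaginary quadratic field with $[F(\omega):F]\le m$. Let $D$ be a central division $F$-algebra, split away from $p$, with $D\otimes_F\mathbb Q_p=\mathbb D$. Then $w^{-1}Gw\subset D^\times$ for some $w\in\mathbb D^\times$.*

*Proof.* Put $M=F(\zeta,\omega)\subset\mathbb D$. Over $\mathbb Q_p$, the element $\omega$ generates an unramified extension of degree $m$, and $\zeta$ generates a totally ramified extension of degree $\varphi(p^\alpha)$. Hence
$$[M:F]\le\varphi(p^\alpha)m=n=[\mathbb Q_p(\zeta,\omega):\mathbb Q_p],$$
and the surjection $M\otimes_F\mathbb Q_p\to\mathbb Q_p(\zeta,\omega)$ is an isomorphism. So $[M:F]=n$, and $M$ has only one place above $u$. As $M/\mathbb Q$ is Galois, $M$ has only one place above each place of $F$ dividing $p$.

Conjugation by $b$ is an $F$-automorphism $\sigma$ of $M$ of order $e$. Let $L$ be its fixed field, so that $[L:F]=n/e$. The ring $\Delta=\sum_{j=0}^{e-1}Mb^j\subset\mathbb D$ contains $G$. It is a nonzero quotient of the simple algebra $(M/L,\sigma,b^e)$, so it is isomorphic to that algebra. Now $M=L(\zeta)$ is unramified over $L$ away from $p$, the element $b^e$ is a root of unity, and $L$ has no real places. By (N1), $\Delta$ is split away from $p$.

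Consider
$$R=\Delta\otimes_F D^{\mathrm{op}},$$
a central simple $L$-algebra of degree $en$. It is split away from $p$. Its completion $R_u=R\otimes_F\mathbb Q_p$ acts on $\mathbb D$, with $\Delta$ multiplying on the left and $D$ on the right. Since $\mathbb D$ has dimension $n^2/[L:F]=en$ over the field $L_u=L\otimes_F\mathbb Q_p$, the algebra $R_u=\operatorname{End}_{L_u}(\mathbb D)$ is split. Only one place of $L$ remains, the one above $\bar u$. By (N1), $R\cong M_{en}(L)$.

The simple $R$-module $W$ therefore has dimension $n^2$ over $F$, and $W\otimes_F\mathbb Q_p$ is isomorphic to the simple $R_u$-module $\mathbb D$. So we may regard $W$ as an $F$-subspace of $\mathbb D$ with $\Delta WD\subset W$. Take $0\ne w\in W$. Then $wD=W$ by dimension, and so $Gw\subset wD$. ∎

**Lemma 2.** *Let $(A,\iota,\lambda,\eta K_0)$ be a height $n$ point for the form $H_1$, with quasi-endomorphism algebra $D$. Let $\Gamma\subset D^\times$ be a finite group. Then, for some $d$ and $K$, the stack for $(H_d,K)$ has a height $n$ point $(A,\iota,\lambda',\eta'K)$ whose automorphism group contains a $D^\times$-conjugate of $\Gamma$.*

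*Proof.* **The polarization.** Put $h=\sum_{g\in\Gamma}g^\dagger g$. Then $h^\dagger=h$, and $g^\dagger hg=h$ for $g\in\Gamma$. The Rosati involution is positive, so $(D\otimes_{\mathbb Q}\mathbb R,\dagger)$ is $M_n(\mathbb C)$ with conjugate transpose. There $h$ is positive definite, and in particular $h\neq0$.

The involution exchanges the two factors of $D\otimes_{\mathbb Q}\mathbb Q_p=D_u\times D_{\bar u}$. So $t_0=(h^{-1},1)$ satisfies $t_0^\dagger=(1,h^{-1})$ and $t_0^\dagger ht_0=1$. Choose $t\in D$ so close to $t_0$ that
$$k=t^\dagger ht\in\mathcal O^\times .$$
Put
$$\lambda'=\lambda k=\sum_{g\in\Gamma}(gt)^\vee\lambda\,(gt).$$
The first expression shows that $\lambda'$ is a prime-to-$p$ quasi-isogeny. The second shows that a positive multiple of it is a polarization. Its Rosati involution $a\mapsto k^{-1}a^\dagger k$ is still complex conjugation on $F$. The group $\Gamma'=t^{-1}\Gamma t$ is finite, so it lies in $\mathcal O^\times$. It preserves $\lambda'$, because $g^\dagger kg=k$ for $g\in\Gamma'$.

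**The form.** Let $d=\operatorname{Nrd}(k)$. This element of $F$ is the determinant of a positive definite hermitian matrix, so it is a positive rational number. It is a $p$-adic unit because $k\in\mathcal O^\times$.

We have $\langle v,v'\rangle_{\lambda'}=\langle v,kv'\rangle_\lambda$. So under $\eta$ the new Weil pairing corresponds to the hermitian form $H_1(v,\eta^{-1}k\eta\,v')$ on $F^n\otimes\mathbb A$. This form has determinant $(-1)^{n-1}d$, and by (N2) it is isometric to $H_d$. Composing $\eta$ with such an isometry gives a similitude $\eta'$ from $\operatorname{Tr}_{F/\mathbb Q}(\delta H_d)$ to $\langle\,,\rangle_{\lambda'}$.

**The level.** Through $\eta'$, regard $\Gamma'$ as a finite subgroup of $GU(\mathbb A)$, where $GU$ now belongs to $H_d$. Take any compact open subgroup $K\supset\Gamma'$. For example, take $K=\Gamma'\cdot\bigcap_{g\in\Gamma'}gK_1g^{-1}$ with $K_1$ any compact open subgroup. By (S2), $\Gamma'\subset\operatorname{Aut}(A,\iota,\lambda',\eta'K)$. ∎

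*Proof of Theorem A.* **Necessity.** Suppose that $G\cong\operatorname{Aut}(x)$, for any choice of data. By (S2), $G$ embeds in a central division algebra of degree $n$ over a quadratic field. Every subfield of that algebra has degree at most $2n$ over $\mathbb Q$. Since $\zeta\omega$ has order $p^\alpha(q-1)$, we get $\varphi(p^\alpha)\varphi(q-1)\le 2n$, that is,
$$\varphi(q-1)\le 2m. \tag{1}$$

Every prime power $N\neq2$ satisfies $\varphi(N)^2\ge N$, so $\varphi(N)^2\ge N/2$ for all $N$. Hence (1) forces $p^m\le 8m^2+1$, which leaves the following cases.

| $p$ | $m$ | $\varphi(p^m-1)$ |
|---|---|---|
| $2$ | $1,\dots,9$ | $1,\ 2,\ 6,\ 8,\ 30,\ 36,\ 126,\ 128,\ 432$ |
| $3$ | $1,\dots,4$ | $1,\ 4,\ 12,\ 32$ |
| $5$ | $1,2$ | $2,\ 8$ |
| $7$ | $1$ | $2$ |

So (1) holds exactly for the eight listed values of $q$.

**Sufficiency.** Choose $F$ as follows.

| $q$ | $2,4,8$ | $16$ | $3,9$ | $5$ | $7$ |
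|---|---|---|---|---|---|
| $F$ | $\mathbb Q(\sqrt{-7})$ | $\mathbb Q(\sqrt{-15})$ | $\mathbb Q(\sqrt{-2})$ | $\mathbb Q(\sqrt{-1})$ | $\mathbb Q(\sqrt{-3})$ |

In each case $p$ splits in $F$. For $q=2,3,4$ we have $[\mathbb Q(\omega):\mathbb Q]=m$. In the other cases $[\mathbb Q(\omega):\mathbb Q]=2m$ and $F\subset\mathbb Q(\omega)$. Either way $[F(\omega):F]\le m$.

By (S1) there is a height $n$ point for $F$ and $H_1$. Lemma 1 conjugates $G$ into its algebra $D$. Lemma 2 then gives a height $n$ point $x'$ such that the finite group $\operatorname{Aut}(x')\subset\mathbb D^\times$ contains a conjugate of $G$. Since $G$ is maximal finite, $\operatorname{Aut}(x')$ equals this conjugate. ∎

## 4. Complements

Nothing in this section is needed for Theorem A.

### The explicit form

The following is [BH, Thm. 8.1], extended to $q=9$.

**Proposition B.** *Suppose that $q\in\{3,5,7,9\}$ and $\alpha\ge1$, and take $F$ from the table above. Then $G$ is realized with the form $H_1=\operatorname{diag}(1,-1,\dots,-1)$ and a maximal compact open subgroup $K$.*

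*Proof.* We show that the number $d$ produced above is a norm from $F$, so that $H_d\cong H_1$. The ring $\mathcal O_F$ is a principal ideal domain, so every split or ramified prime is a norm. As $d>0$, it suffices to show that $v_\ell(d)$ is even for each inert prime $\ell$.

Such an $\ell$ differs from $p$, so $G$ acts by isometries on $(F_\ell^n,H_d)$. Choose a $G$-stable $\mathcal O_{F_\ell}$-lattice $\Lambda$ contained in its dual $\Lambda^\vee$. The length of $\Lambda^\vee/\Lambda$ is the valuation of the Gram determinant of $\Lambda$, so it has the parity of $v_\ell(d)$.

Filter $\Lambda^\vee/\Lambda$ by powers of $\ell$. The graded pieces are representations of $G$ over $\mathbb F_{\ell^2}$. The element $\zeta$ satisfies the $p^\alpha$-th cyclotomic polynomial in $D$. So its eigenvalues on each piece have order $p^\alpha$, and none is its own inverse. But $b^{(p-1)/2}$ conjugates $\zeta$ to $\zeta^{-1}$, so the eigenvalues come in inverse pairs. Each piece therefore has even dimension, and $v_\ell(d)$ is even.

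Finally, Lemma 2 allows any $K$ containing the image of $G$. Start with the stabilizer of a $G$-stable adelic lattice. At almost all $\ell$ its factor is hyperspecial, and hence maximal compact. Enlarge the finitely many other factors to maximal compact subgroups [Ti, §§3.2, 3.8]. ∎

### Global division algebras

For $p$ odd and $\alpha\geq1$, the following is [BH, Thm. 1.5].

**Proposition C.** *Let $G\subset\mathbb S_n$ be any maximal finite subgroup. There are a CM field $F$ in which $p$ splits completely, a central division $F$-algebra $D$ of degree $n$ with invariant $1/n$ at a place $u\mid p$, a positive involution $\dagger$ of the second kind on $D$, and an embedding $G\subset D^\times$ such that $g^\dagger g=1$ for all $g\in G$.*

*Proof.* Let $F\subset\mathbb Q_p$ be generated by an imaginary quadratic subfield of $\mathbb Q_p$ and the coefficients of the minimal polynomial of $\omega$ over $\mathbb Q_p$. Then $F$ is an imaginary abelian field, $p$ splits completely in it, and $[F(\omega):F]=m$. Let $u$ be the place given by $F\subset\mathbb Q_p$.

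The first two paragraphs of the proof of Lemma 1 apply unchanged. They give $\Delta=(M/L,\sigma,b^e)\supset G$, split away from $p$, and show that $L$ has one place above each place $y\mid p$ of $F$. Write the invariant of $\Delta$ at that place as $s_y/e$, with $s_y\in\mathbb Z$.

The dimension count in the third paragraph shows that $\Delta_u\otimes_{\mathbb Q_p}\mathbb D^{\mathrm{op}}$ is split, so we may take $s_u=1$. Complex conjugation on $M$ commutes with $\sigma$ and inverts $b^e$. Together with $b\mapsto b^{-1}$, it therefore defines an anti-automorphism of $\Delta$. So we may take $s_{\bar y}=-s_y$.

Let $D$ be the central division $F$-algebra with invariants $s_y/n$ at the places $y\mid p$ and zero elsewhere. It exists because these invariants sum to zero. Its degree is their least common denominator, which is $n$ [Re, §32]. Since $[L:F]=n/e$, the algebra $\Delta\otimes_FD^{\mathrm{op}}$ is split everywhere. The last paragraph of the proof of Lemma 1 now embeds $G$ in $D^\times$.

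By Albert's theorem [Mu, §21], a central division algebra over a CM field has a positive involution of the second kind if its invariants are opposite at conjugate places and vanish at self-conjugate places. Let $*$ be such an involution on $D$. The element $h=\sum_{g\in G}g^*g$ is positive definite at every infinite place. So $a^\dagger=h^{-1}a^*h$ is again a positive involution of the second kind, and $g^\dagger g=h^{-1}g^*hg=1$ for $g\in G$. ∎

### A check on the missing case

For $p=3$ and $n=4$, a polarized abelian variety with the required symmetry can be seen directly. The genus $7$ curve $y^8=x^3-x$ over $\overline{\mathbb F}_3$ belongs to the family studied by Ravenel [Ra]. Let $\varepsilon$ be a root of unity of order $16$. The automorphisms
$$\zeta(x,y)=(x+1,y),\qquad b(x,y)=(-x,\varepsilon y)$$
generate $G=C_3\rtimes C_{16}$.

Let $P$ be the Prym variety of the central involution $b^8$. It has a $G$-invariant polarization of $2$-power degree. Its differentials have basis $dy,\ x\,dy,\ y^2dy,\ y^4dy$. On this basis $\omega=b^2$ acts by $\xi,\xi,\xi^3,\xi^5$, where $\xi=\varepsilon^2$.

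The endomorphism $\omega+\omega^3$ of $P$ commutes with $G$ and has square $-2$. Its eigenvalues on the differentials are $\theta,\theta,\theta,-\theta$, where $\theta=\xi+\xi^3$. So $\mathbb Q(\sqrt{-2})$ acts with signature $(1,3)$, and $P[3^\infty]$ has a summand of dimension $1$ and height $4$. This summand is connected, because the quartic field $\mathbb Q_3(\zeta,\omega)$ acts on it up to isogeny.
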